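\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,esint}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{pro}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\renewcommand{\theenumi}{\alph{enumi}}
\newcommand*{\Rbb}{\mathbb{R}}
\newcommand*{\Hcal}{\mathcal{H}}
\newcommand*{\Om}{\Omega}
\newcommand*{\dOm}{{\partial\Omega}}
\newcommand*{\dd}{{\mathrm d}}
\newcommand*{\Bes}{B^{1-\theta/p}_{p,p}(\dOm)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Id}{Id}

\begin{document}
\begin{abstract}
Mal\'y showed that the Newtonian space $N^{1,p}$ on a John domain with a doubling measure, a $p$-Poincar\'e inequality and a codimension-$\theta$ regular boundary has the Besov space $B^{1-\theta/p}_{p,p}$ as its trace class. We give a short, self-contained proof of this theorem, including the case $p=1$ for uniform domains. The trace estimate and the extension both come from one averaging operator with variable radius. The proof does not use the Keith--Zhong theorem, maximal functions, or coverings. For $p>1$, it does not use the John condition either.
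\end{abstract}
\subjclass[2020]{Primary 46E36; Secondary 46E35, 30L99.}
\keywords{trace, extension, Besov space, Newtonian space, Poincar\'e inequality, metric measure space.}
\title[A short proof of the trace and extension theorem]{A short proof of the trace and extension theorem\\ for Newtonian functions in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and Overview}
A trace theorem tells which boundary values are attained by functions of finite energy, and hence which data are admissible in a boundary value problem. For $p>1$, Gagliardo~\cite{Gag} identified the boundary values of $W^{1,p}$ functions on a Euclidean Lipschitz domain with the Besov space $B^{1-1/p}_{p,p}$. Jonsson and Wallin~\cite{JonWal} treated Ahlfors regular sets of codimension $\theta<p$, on which the smoothness of the trace is $1-\theta/p$.

For domains in metric measure spaces, the corresponding result is due to Mal\'y \cite[Theorem~1.1]{Mal}. He assumes that the domain has compact closure and is a John domain if $p>1$, or a uniform domain if $p=1$. For John domains, his proof first lowers the exponent in the Poincar\'e inequality by the deep theorem of Keith and Zhong~\cite{KeiZho}. It then combines the Hardy--Littlewood maximal theorem with chains of balls along John curves. The extension is built from a Whitney cover and a partition of unity.

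Gibara and Shanmugalingam~\cite{GibSha} adapted the chaining method to unbounded uniform domains. Saksman and Soto~\cite{SakSot} used hyperbolic fillings to find the traces of Haj\l asz--Sobolev functions; identifying these with Newtonian functions under a $p$-Poincar\'e inequality is again a consequence of~\cite{KeiZho}. For $p>1$, Tyulenev~\cite{Tyu1,Tyu2} developed a trace theory for much more general closed subsets of complete spaces.

The purpose of this paper is to prove Mal\'y's theorem directly from the definitions, which are recalled in Section~\ref{sec:prelim}. We prove it in the following form.

\begin{thm}
\label{thm:main}
Let $\Om$ be a bounded domain in a metric measure space $(X,\dd,\mu)$, and let $1\le p<\infty$ and $0<\theta<p$. Suppose that $\mu\lfloor_\Om$ is doubling and admits a $p$-Poincar\'e inequality, and that $\Hcal$ is an Ahlfors codimension-$\theta$ regular measure on $\dOm$. If $p=1$, suppose also that $\Om$ is uniform. Then there are bounded linear operators
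\[
  T: N^{1,p}(\Om)\to\Bes \qquad\text{and}\qquad E:\Bes\to N^{1,p}(\Om)
\]
such that $T\circ E=\Id$ and, for every $u\in N^{1,p}(\Om)$,
\begin{equation}
\label{eq:trace}
  \lim_{r\to0^+}\fint_{B(z,r)\cap\Om}|u-Tu(z)|\,d\mu=0\quad\text{for $\Hcal$-a.e.\ }z\in\dOm.
\end{equation}
In particular, $T$ is surjective.
\end{thm}

Since a domain with compact closure is bounded, this contains \cite[Theorem~1.1]{Mal}. That the John condition can be dropped is to be expected from \cite{SakSot,Tyu1}; our contribution is the proof. Besides Tonelli's theorem and the inequalities of H\"older, Minkowski and Young, it quotes only the elementary fact that the pointwise Lipschitz constant of a locally Lipschitz function is an upper gradient.

Let us describe the main step. The Besov seminorm of $Tu$ is controlled by $\sum_k a_k$, where $a_k$ measures the oscillation of $u$ on boundary balls of radius about $2^{-k}$. The Poincar\'e inequality bounds each $a_k$ by the energy of $u$ in a strip along $\dOm$. These strips are nested, so the bounds cannot be summed. We apply the Poincar\'e inequality instead to the mean of $N$ smoothings of $u$, and obtain
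\[
  a_k\lesssim(\text{energy in about $N$ dyadic layers})+N^{-p}(a_k+\dots+a_{k+N-1}).
\]
After summation over $k$, the last term carries the factor $N^{1-p}$ and is absorbed if $p>1$.

The idea of gaining $N^{1-p}$ by averaging $N$ approximations comes from the proof of Keith and Zhong~\cite{KeiZho}, and the absorption is in the spirit of Kinnunen, Lehrb\"ack, V\"ah\"akangas and Zhong~\cite{KLVZ}. In those works the approximations are tied to level sets of a sharp maximal function, which calls for localization and stopping time arguments. Here they are tied to the fixed strips along $\dOm$, and the argument takes about a page. The other ingredients are familiar. Mollifiers with variable radius are classical, see~\cite{Bur}, and the telescoping in Section~\ref{sec:general} is as in \cite[Section~4]{Mal}. For $p=1$ we prove a local version of the improved Poincar\'e inequality of \cite{BoaStr,Hur} by integrating along curves, cf.~\cite{DreDur}.

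Section~\ref{sec:prelim} fixes the notation and introduces the averaging operator. The trace is constructed in Section~\ref{sec:general}, and the sum $\sum_k a_k$ is estimated in Section~\ref{sec:sum}. The extension is the subject of Section~\ref{sec:ext}. Theorem~\ref{thm:main} is the combination of Propositions~\ref{pro:trace}, \ref{pro:sum} and~\ref{pro:ext}.

\section{Preliminaries \& averages with variable radius}
\label{sec:prelim}
The hypotheses of Theorem~\ref{thm:main} are in force throughout. Both $\mu$ and $\Hcal$ are Borel regular. From now on, $\mu$ stands for $\mu\lfloor_\Om$, and $\Hcal$ is extended by zero outside $\dOm$, so that balls need not be intersected with $\Om$ or $\dOm$. All balls are open and centered in $\overline\Om$, and $cB(x,r)=B(x,cr)$. We assume that $\dOm$ has at least two points; see Remark~\ref{rem:point} for the degenerate case. The constants in $\lesssim$ and $\approx$ depend only on the data in Theorem~\ref{thm:main}. They do not depend on functions, points, scales, or the integer $N$ of Section~\ref{sec:sum}.

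The \emph{doubling} condition means that $0<\mu(2B)\lesssim\mu(B)<\infty$ for all balls $B$. It will be used without comment. The \emph{Ahlfors codimension-$\theta$ regularity} means that
\begin{equation}
\label{eq:reg}
  \Hcal(B(x,r))\approx r^{-\theta}\mu(B(x,r))
\end{equation}
for $x\in\dOm$ and $0<r<2\diam\dOm$. Consequently, $\Hcal$ is finite and doubling on $\dOm$, and \eqref{eq:reg} persists for $r\lesssim\diam\Om$. Write $\delta(x)=\dist(x,\dOm)$. Then \eqref{eq:reg} also holds for $x\in\Om$ and $2\delta(x)\le r\lesssim\diam\Om$, because $B(z,r/4)\subset B(x,r)\subset B(z,2r)$ for some $z\in\dOm$. We set
\[
  r_k=2^{5-k}\diam\Om,\qquad \Om_r=\{x\in\Om:\delta(x)<r\},\qquad L_k=\Om_{r_k}\setminus\Om_{r_{k+1}},
\]
where $k\ge0$. The layers $L_k$ with $k\ge4$ partition $\Om$.

For $m\in\{\mu,\Hcal\}$, let $f_B=\fint_Bf\,dm=m(B)^{-1}\int_Bf\,dm$ and
\[
  \osc_m(f,B)=\fint_B\fint_B|f(x)-f(y)|\,dm(x)\,dm(y)\approx\fint_B|f-f_B|\,dm.
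\]
The subscript is omitted if $m=\mu$. Note that $\osc_m(f,B')+|f_{B'}-f_B|\lesssim\osc_m(f,B)$ whenever $B'\subset B$ and $m(B')\approx m(B)$. Means and oscillations are Borel functions of the center and the radius, since integrals of non-negative functions over $B$ and $B\times B$ are lower semicontinuous in these variables.

\begin{df}
A Borel function $g\ge0$ is an \emph{upper gradient} of $u$ in $\Om$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ for every rectifiable curve $\gamma$ in $\Om$ with endpoints $x$ and $y$, where the left-hand side is read as $\infty$ if $u(x)$ or $u(y)$ is infinite. The \emph{Newtonian space} $N^{1,p}(\Om)$ consists of the functions $u$ for which
\[
  \|u\|_{N^{1,p}(\Om)}^p=\|u\|_{L^p(\Om)}^p+\inf_g\|g\|_{L^p(\Om)}^p
\]
is finite, the infimum being taken over all upper gradients of $u$.
\end{df}

If $u$ is locally Lipschitz, then $\Lip u(x)=\limsup_{y\to x}|u(y)-u(x)|/\dd(x,y)$ is an upper gradient of $u$, see \cite[Proposition~1.14]{BjoBjo}. The \emph{$p$-Poincar\'e inequality} states that, for some $\lambda\ge1$,
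\begin{equation}
\label{eq:PI}
  \osc(u,B)\lesssim r\biggl(\fint_{\lambda B}g^p\,d\mu\biggr)^{1/p}
\end{equation}
whenever $B=B(x,r)$ with $x\in\Om$, and $g$ is an upper gradient of $u\in L^1(\Om)$. A ball $B(z,r)$ with $z\in\dOm$ lies in $B(x,2r)$ for any $x\in B(z,r)\cap\Om$. After tripling $\lambda$, we may therefore use \eqref{eq:PI} for all $x\in\overline\Om$.

The following lemma collects the changes in the order of integration that we need.

\begin{lem}
\label{lem:fub}
Let $h\ge0$ be a Borel function on $\overline\Om$, and let $0<r\lesssim\diam\Om$.
\begin{enumerate}
\item\label{it:a} We have
\[
  r^\theta\int_\dOm\fint_{B(z,r)}h\,d\mu\,d\Hcal(z)\lesssim\int_{\Om_r}h\,d\mu.
\]
\item\label{it:b} If $2\le c\le8$, then
\[
  \int_{\Om_r}\fint_{B(x,c\delta(x))}h\,d\Hcal\,d\mu(x)\lesssim r^\theta\int_\dOm h\,d\Hcal.
\]
\item\label{it:c} If $(Z,m)$ is $(\Om,\mu)$ or $(\dOm,\Hcal)$, and $\rho:Z\to(0,\infty)$ is $\frac12$-Lipschitz, then
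\[
  \int_Z\fint_{B(x,\rho(x))}h\,dm\,dm(x)\approx\int_Zh\,dm.
\]
\end{enumerate}
\end{lem}
\begin{proof}
By Tonelli's theorem, each left-hand side is an integral of $h(y)$ against a weight, which we estimate.

(\ref{it:a}) The weight vanishes unless $y\in\Om_r$. By \eqref{eq:reg}, it is at most a constant times $\int_{B(y,r)}\Hcal(B(z,r))^{-1}\,d\Hcal(z)$. This is bounded, as $B(y,r)\subset B(z,2r)$ for $z\in B(y,r)$.

(\ref{it:b}) The weight is the $\mu$-integral of $\Hcal(B(x,c\delta(x)))^{-1}$ over those $x\in\Om_r$ for which $\dd(x,y)<c\delta(x)$. If in addition $s/2\le\delta(x)<s$, then $x\in B(y,8s)$ and $\Hcal(B(x,c\delta(x)))\approx s^{-\theta}\mu(B(y,8s))$. Such points thus contribute $\lesssim s^\theta$. Now sum over $s=r,r/2,r/4,\dots$.

(\ref{it:c}) The weight is $\int_Sm(B(x,\rho(x)))^{-1}\,dm(x)$, where $S=\{x\in Z:\dd(x,y)<\rho(x)\}$. We have $B(y,\rho(y)/2)\cap Z\subset S\subset B(y,2\rho(y))$ and $\rho\approx\rho(y)$ on $S$. Hence the weight is comparable to~$1$.
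\end{proof}

We will also use Young's convolution inequality in the form
\begin{equation}
\label{eq:young}
  \sum_k\biggl(\sum_j2^{-\varepsilon|j-k|}\,b_j^{1/p}\biggr)^p\le C(\varepsilon,p)\sum_jb_j,\qquad b_j\ge0,\ \varepsilon>0.
\end{equation}

\begin{df}
Fix $R\in(0,\infty)$. The \emph{Besov space} $\Bes$ is given by the norm
\[
  \|f\|_{\Bes}=\|f\|_{L^p(\dOm)}+\biggl(\int_0^R t^{\theta-p}\int_\dOm\fint_{B(z,t)}|f(w)-f(z)|^p\,d\Hcal(w)\,d\Hcal(z)\,\frac{dt}t\biggr)^{1/p}.
\]
\end{df}

Denote the inner double integral by $D(t)$. Then $D(t)\lesssim D(t')$ for $t\le t'\le2t$, and $D(t)\lesssim\|f\|^p_{L^p(\dOm)}$ by Lemma~\ref{lem:fub}\,(\ref{it:c}). Therefore,
\begin{equation}
\label{eq:besov}
  \|f\|_{\Bes}^p\approx\|f\|^p_{L^p(\dOm)}+\sum_{k\ge0}r_k^{\theta-p}\int_\dOm e_kf\,d\Hcal,
\end{equation}
where $e_kf(z)=\fint_{B(z,r_k)}|f-f(z)|^p\,d\Hcal$.

We now define the averaging operator. Given a radius function $\rho:\Om\to(0,\infty)$ and $f\in L^1(m)$, put
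\[
  A^m_\rho f(x)=\frac{\int\phi_xf\,dm}{\int\phi_x\,dm},\qquad\text{where }\phi_x(y)=\max\{\rho(x)-\dd(x,y),0\},\quad x\in\Om.
\]

\begin{lem}
\label{lem:avg}
Suppose that either $m=\mu$ and $\rho$ is $\frac12$-Lipschitz, or $m=\Hcal$ and $\rho=4\delta$. Then $F=A^m_\rho f$ is locally Lipschitz in $\Om$, and for all $x\in\Om$ and $c\in\Rbb$,
\begin{align}
\label{eq:size} |F(x)-c|&\lesssim\fint_{B(x,\rho(x))}|f-c|\,dm,\\
\label{eq:lip} \Lip F(x)&\lesssim\rho(x)^{-1}\osc_m\bigl(f,B(x,2\rho(x))\bigr).
\end{align}
\end{lem}
\begin{proof}
Let $B=B(x,2\rho(x))$. In both cases $m(\frac14B)\approx m(B)>0$, and hence $\int\phi_x\,dm\approx\rho(x)m(B)$. This gives \eqref{eq:size}. Since $|\phi_y-\phi_x|\le5\dd(x,y)$, the numerator and the denominator of $F$ are Lipschitz, so $F$ is locally Lipschitz. Moreover,
\[
  F(y)-F(x)=\frac{\int(\phi_y-\phi_x)(f-F(x))\,dm}{\int\phi_y\,dm},
\]
and $\phi_y-\phi_x$ vanishes outside $B$ if $y$ is close to $x$. Thus $\Lip F(x)\lesssim\rho(x)^{-1}\fint_B|f-F(x)|\,dm$. To get \eqref{eq:lip}, apply \eqref{eq:size} with $c=f(w)$ and average over $w\in B$.
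\end{proof}

\section{Traces of Newtonian functions: reduction to oscillations}
\label{sec:general}
In this section and the next, $u\in N^{1,p}(\Om)$ and an upper gradient $g\in L^p(\Om)$ of $u$ are fixed. Define
\[
  a_k=r_k^{\theta-p}\int_\dOm\osc(u,B(z,r_k))^p\,d\Hcal(z),\qquad k\ge0.
\]
By \eqref{eq:PI} and Lemma~\ref{lem:fub}\,(\ref{it:a}),
\begin{equation}
\label{eq:single}
  a_k\lesssim\int_{\Om_{\lambda r_k}}g^p\,d\mu\le\|g\|_{L^p(\Om)}^p.
\end{equation}

\begin{pro}
\label{pro:trace}
There is a function $Tu$ on $\dOm$ that satisfies \eqref{eq:trace}. It depends linearly on $u$, and
\[
  \|Tu\|^p_{\Bes}\lesssim\|u\|^p_{L^p(\Om)}+\sum_{k\ge0}a_k.
\]
\end{pro}
\begin{proof}
Let $\sigma=1-\theta/p>0$ and $R_k(z)=\sum_{j\ge k}\osc(u,B(z,r_j))$. Minkowski's inequality gives
\begin{equation}
\label{eq:Rk}
  r_k^{-\sigma}\|R_k\|_{L^p(\dOm)}\le\sum_{j\ge k}2^{-\sigma(j-k)}a_j^{1/p}.
\end{equation}
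By \eqref{eq:single}, $R_0(z)<\infty$ for $\Hcal$-a.e.\ $z$. At such a point, the means $u_{B(z,r_k)}$ converge to a limit $Tu(z)$, and telescoping shows that
\begin{equation}
\label{eq:tele}
  \fint_{B(z,r_k)}|u-Tu(z)|\,d\mu\lesssim R_k(z).
\end{equation}
As $R_k(z)\to0$, we obtain \eqref{eq:trace}. Linearity is clear. The case $k=0$ of \eqref{eq:Rk} and \eqref{eq:tele} yields $\|Tu\|_{L^p(\dOm)}^p\lesssim\|u\|_{L^p(\Om)}^p+\sup_ja_j$, since $B(z,r_0)\supset\Om$.

If $\dd(z,w)<r_{k+1}$, then $B(w,r_{k+1})$ lies in both $B(z,r_k)$ and $B(w,r_k)$. Averaging over it and using \eqref{eq:tele}, we get $|Tu(z)-Tu(w)|\lesssim R_k(z)+R_k(w)$. Hence $\int e_{k+1}Tu\,d\Hcal\lesssim\|R_k\|_{L^p(\dOm)}^p$ by Lemma~\ref{lem:fub}\,(\ref{it:c}). Also, $\int e_0Tu\,d\Hcal\lesssim\|Tu\|_{L^p(\dOm)}^p$. The assertion now follows from \eqref{eq:besov}, \eqref{eq:Rk} and \eqref{eq:young}.
\end{proof}

\begin{rem}
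\label{rem:point}
If $\dOm$ is a single point, the Besov seminorm vanishes and constant functions serve as extensions. Theorem~\ref{thm:main} then reduces to the first paragraph of the preceding proof, which uses only the upper bound in \eqref{eq:reg}. If $\dOm$ is empty, there is nothing to prove.
\end{rem}

\section{Traces of Newtonian functions: summation over scales}
\label{sec:sum}
The boundedness of $T$ follows from Proposition~\ref{pro:trace} and the next estimate.

\begin{pro}
\label{pro:sum}
We have $\sum_{k\ge0}a_k\lesssim\|g\|_{L^p(\Om)}^p$.
\end{pro}

For a $\frac12$-Lipschitz function $\rho:\Om\to(0,\infty)$, write
\[
  u_\rho=A^\mu_\rho u\qquad\text{and}\qquad G_\rho(x)=\rho(x)^{-1}\osc\bigl(u,B(x,3\rho(x))\bigr).
\]
By Lemmata~\ref{lem:avg} and~\ref{lem:fub}\,(\ref{it:c}), the function $u_\rho$ is integrable and has a constant multiple of $G_\rho$ as an upper gradient. The same function $G_\rho$ controls the error of approximation.

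\begin{lem}
\label{lem:err}
If $B=B(z,r)$ and $\rho\le r$ on $B\cap\Om$, then $\int_B|u-u_\rho|\,d\mu\lesssim\int_{3B}\rho\,G_\rho\,d\mu$.
\end{lem}
\begin{proof}
Let $x,y\in\Om$ with $x\in B(y,\rho(y))$. Then $\frac12\rho(y)<\rho(x)<\frac32\rho(y)$, and so $B(x,\rho(x))\subset B(y,3\rho(y))$. Using \eqref{eq:size} with $c=u(x)$ and averaging over $x$, we obtain
\[
  \fint_{B(y,\rho(y))}|u-u_\rho|\,d\mu\lesssim\rho(y)G_\rho(y).
\]
If $B(y,\rho(y))$ meets $B\cap\Om$, then $\rho(y)<2r$ and $y\in3B$. It remains to apply Lemma~\ref{lem:fub}\,(\ref{it:c}) to $h=|u-u_\rho|\chi_B$.
\end{proof}

Let $\kappa=1/(6\lambda)$ and $g^*=G_{\kappa\delta}$. By \eqref{eq:PI} and Lemma~\ref{lem:fub}\,(\ref{it:c}),
\begin{equation}
\label{eq:gstar}
  g^*(x)^p\lesssim\fint_{B(x,\delta(x)/2)}g^p\,d\mu\qquad\text{and}\qquad\|g^*\|_{L^p(\Om)}\lesssim\|g\|_{L^p(\Om)}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pro:sum} for $p>1$]
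For $j\ge0$, let $\rho_j=\kappa\max\{\delta,r_{j+2}\}$. Then $G_{\rho_j}=g^*$ outside $\Om_{r_{j+2}}$. Denote the remaining part by $h_j=G_{\rho_j}\chi_{\Om_{r_{j+2}}}$.

We first show that the functions $h_j$ add up as if their supports were disjoint. If $x\in\Om_{r_{j+2}}$ and $z\in B(x,2\delta(x))\cap\dOm$, then $B(x,3\rho_j(x))\subset B(z,r_j)$, and these balls have comparable radii. Therefore,
\[
  h_j(x)^p\lesssim r_j^{-p}\fint_{B(x,2\delta(x))}\osc(u,B(z,r_j))^p\,d\Hcal(z),\qquad x\in\Om.
\]
Lemma~\ref{lem:fub}\,(\ref{it:b}) gives $\int_{L_i}h_j^p\,d\mu\lesssim2^{-\theta(i-j)}a_j$ for $i>j$, whereas $h_j=0$ on $L_i$ for $i\le j$. By Minkowski's inequality on each layer and \eqref{eq:young}, every finite set $J$ of indices satisfies
\begin{equation}
\label{eq:disj}
  \int_\Om\biggl(\sum_{j\in J}h_j\biggr)^pd\mu\lesssim\sum_i\biggl(\sum_{j\in J}2^{-\theta|i-j|/p}a_j^{1/p}\biggr)^p\lesssim\sum_{j\in J}a_j.
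\end{equation}

Now fix $N\ge1$ and $k\ge0$, and put $J=\{k,\dots,k+N-1\}$,
\[
  v=\frac1N\sum_{j\in J}u_{\rho_j},\qquad H=\frac1N\sum_{j\in J}G_{\rho_j}.
\]
Then $CH$ is an upper gradient of $v$, with $C$ independent of $N$. Let $B=B(z,r_k)$ with $z\in\dOm$, and note that $\rho_j\le r_k$ on $3B\cap\Om$ for $j\in J$. The Poincar\'e inequality for $v$ and Lemma~\ref{lem:err} yield
\[
  \osc(u,B)\le\osc(v,B)+2\fint_B|u-v|\,d\mu\lesssim r_k\biggl(\fint_{3\lambda B}H^p\,d\mu\biggr)^{1/p}.
\]
Hence $a_k\lesssim\int_{\Om_{3\lambda r_k}}H^p\,d\mu$ by Lemma~\ref{lem:fub}\,(\ref{it:a}). Since
\[
  H\le g^*\chi_{\{\delta\ge r_{k+N+1}\}}+\frac1N\sum_{j\in J}h_j,
\]
it follows from \eqref{eq:disj} that
\begin{equation}
\label{eq:rec}
  a_k\lesssim\int_{\{r_{k+N+1}\le\delta<3\lambda r_k\}}(g^*)^p\,d\mu+\frac1{N^p}\sum_{j=k}^{k+N-1}a_j.
\end{equation}

Sum \eqref{eq:rec} over $0\le k\le K$ and write $S_K=a_0+\dots+a_K$. Each point of $\Om$ lies in $\lesssim N$ of the sets of integration, and each $a_j$ occurs at most $N$ times on the right. We estimate the integrals by \eqref{eq:gstar}, and the fewer than $N$ terms $a_j$ with $j>K$ by \eqref{eq:single}. This gives
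\[
  S_K\le C_0N\|g\|_{L^p(\Om)}^p+C_0N^{1-p}S_K,
\]
where $C_0$ depends on neither $N$ nor $K$. Choose $N$ so that $C_0N^{1-p}\le\frac12$. As $S_K$ is finite by \eqref{eq:single}, we conclude that $S_K\le2C_0N\|g\|_{L^p(\Om)}^p$ for every $K$.
\end{proof}

For $p=1$ the factor $N^{1-p}$ is not small, and we use the geometry of $\Om$ instead.

\begin{df}
The domain $\Om$ is \emph{uniform} if, for some $c_U\in(0,1]$, any two distinct points $x,y\in\Om$ are the endpoints of an arc-length parametrized curve $\gamma:[0,l]\to\Om$ with $l\le\dd(x,y)/c_U$ and $\dist(\gamma(t),X\setminus\Om)\ge c_U\min\{t,l-t\}$ for all $t$.
\end{df}

In particular, $\delta(\gamma(t))\ge c_U\min\{t,l-t\}$ along such a curve.

\begin{proof}[Proof of Proposition~\ref{pro:sum} for $p=1$]
Let $u^*=u_{\kappa\delta}$, $\Lambda=1+2/c_U$, and $B=B(z,r_k)$ with $z\in\dOm$. Join two distinct points $x,y\in B\cap\Om$ by a curve $\gamma$ as above. Then $\gamma$ stays in $\Lambda B$, so the balls $W_t=B(\gamma(t),\delta(\gamma(t))/2)$ lie in $2\Lambda B$. By \eqref{eq:gstar},
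\[
  |u^*(x)-u^*(y)|\lesssim\int_\gamma g^*\,ds\lesssim\int_0^l\fint_{W_t}g\,d\mu\,dt.
\]
If $\xi\in W_t\cap\Om$, then $\frac12\delta(\gamma(t))<\delta(\xi)<\frac32\delta(\gamma(t))$. Hence $\mu(W_t)\approx\mu(B(\xi,\delta(\xi)))$ and $\min\{t,l-t\}\le2\delta(\xi)/c_U$. For a given $\xi$, the set of such $t$ thus has measure $\lesssim\delta(\xi)$, and it is empty unless $x$ or $y$ lies in $B(\xi,\Lambda\delta(\xi))$. Consequently, $|u^*(x)-u^*(y)|\lesssim I(x)+I(y)$, where
\[
  I(x)=\int_{2\Lambda B}\frac{\chi_{B(\xi,\Lambda\delta(\xi))}(x)}{\mu(B(\xi,\delta(\xi)))}\,\delta(\xi)g(\xi)\,d\mu(\xi).
\]
Tonelli's theorem gives $\int_\Om I\,d\mu\lesssim\int_{2\Lambda B}\delta g\,d\mu$. Together with Lemma~\ref{lem:err}, this shows that
\[
  \osc(u,B)\le\osc(u^*,B)+2\fint_B|u-u^*|\,d\mu\lesssim\fint_{2\Lambda B}(g+g^*)\,\delta\,d\mu.
\]
By Lemma~\ref{lem:fub}\,(\ref{it:a}) and \eqref{eq:gstar},
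\[
  \sum_{k\ge0}a_k\lesssim\int_\Om(g+g^*)\sum_{k:\,2\Lambda r_k>\delta}\frac\delta{r_k}\,d\mu\lesssim\|g\|_{L^1(\Om)}.\qedhere
\]
\end{proof}

\section{Bounded linear extension of Besov boundary data}
\label{sec:ext}
For $f\in\Bes$, we define
\[
  Ef=A^\Hcal_{4\delta}f.
\]
The operator $E$ is linear. Neither the Poincar\'e inequality nor uniformity is needed in this section.

\begin{pro}
\label{pro:ext}
We have $\|Ef\|_{N^{1,p}(\Om)}\lesssim\|f\|_{\Bes}$, and $T(Ef)=f$ holds $\Hcal$-a.e.
\end{pro}
\begin{proof}
By \eqref{eq:size} and H\"older's inequality,
\begin{equation}
\label{eq:Esize}
  |Ef(x)-c|^p\lesssim\fint_{B(x,4\delta(x))}|f-c|^p\,d\Hcal,\qquad x\in\Om,\ c\in\Rbb.
\end{equation}
With $c=0$, Lemma~\ref{lem:fub}\,(\ref{it:b}) gives $\|Ef\|_{L^p(\Om)}\lesssim\|f\|_{L^p(\dOm)}$.

Let $x\in L_k$ with $k\ge4$. For every $z\in B(x,8\delta(x))\cap\dOm$ we have $B(x,8\delta(x))\subset B(z,r_{k-4})$, and these balls have comparable $\Hcal$-measure by \eqref{eq:reg}. So \eqref{eq:lip} and H\"older's inequality imply
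\[
  (\Lip Ef(x))^p\lesssim r_k^{-p}\fint_{B(x,8\delta(x))}e_{k-4}f\,d\Hcal.
\]
Integrating over $L_k$ by Lemma~\ref{lem:fub}\,(\ref{it:b}) and summing, we obtain from \eqref{eq:besov} that
\[
  \int_\Om(\Lip Ef)^p\,d\mu\lesssim\sum_{k\ge4}r_k^{\theta-p}\int_\dOm e_{k-4}f\,d\Hcal\lesssim\|f\|^p_{\Bes}.
\]

Finally, $\sum_ke_kf$ is $\Hcal$-integrable by \eqref{eq:besov}, because $\theta<p$. Hence $e_kf(z)\to0$ for $\Hcal$-a.e.\ $z\in\dOm$. Fix such a point $z$, and let $k\ge3$. Every $x\in B(z,r_k)\cap\Om$ lies in $\Om_{r_k}$ and satisfies $B(x,4\delta(x))\subset B(z,r_{k-3})$. We apply \eqref{eq:Esize} with $c=f(z)$, and then Lemma~\ref{lem:fub}\,(\ref{it:b}) with $h=|f-f(z)|^p\chi_{B(z,r_{k-3})}$. In view of \eqref{eq:reg}, this gives
\[
  \fint_{B(z,r_k)}|Ef-f(z)|^p\,d\mu\lesssim\frac{r_k^\theta}{\mu(B(z,r_k))}\int_{B(z,r_{k-3})}|f-f(z)|^p\,d\Hcal\approx e_{k-3}f(z)\to0.
\]
Thus the means of $Ef$ over $B(z,r_k)$ converge to $f(z)$, that is, $T(Ef)(z)=f(z)$.
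\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
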